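\documentclass[10pt,twoside]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\newcommand{\bX}{\mathbf{X}}

\begin{document}

\noindent
{\large\bf CHARGED BALL STATIC STAR MODELS WITH A GIVEN\\
EQUATION OF STATE: THE GENERAL ELEMENTARY SOLUTION}

\bigskip

Static charged perfect fluid balls are studied in General Relativity for a matter law fixed in advance: the pressure is a given function of the chemical potentials of particle number and charge. Bondi's radiation coordinates with an affine radial variable are used. For a six-parameter family of equations of state the Einstein--Maxwell equations are shown to be exactly linear, and their general solution is found in elementary functions, for all central pressures and charges. Every smooth equation of state is shown to be a limit of laws whose balls all consist of finitely many such elementary layers. For a two-parameter subfamily it is proved that every ball with a thermodynamically stable and causal centre has finite radius, has decreasing density and pressure, and is radially stable.
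\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Exact interiors for the Reissner--Nordstr\"om field are numerous because the usual problem is underdetermined: two functions may be chosen at will \cite{Iv}. Baranov and Vlasov \cite{BV} choose the mass density $\mu_0(1-bx^2)^3$, where $x$ is the fractional radius, together with a charge density tuned to it. The equation for $\sqrt{g_{00}}$ is then that of a harmonic oscillator, whose phase is left as a quadrature. The matter law is not prescribed and can only be read off afterwards. Even when a linear relation between pressure and density is imposed \cite{Iv}, one function stays free and the charge is adjusted to it. The harder problem is to fix the substance first and then find all the stars that can be made of it.

For neutral fluids this problem has been solved for a few equations of state \cite{Bu,Si,Ro1}. The closest work is Rosquist's generalization \cite{Ro1,Ro2} of Buchdahl's gaseous sphere \cite{Bu}, which he reduces to two decoupled oscillators. We use his radial variable, and his family is the neutral limit of the model of Section~8. Neutral solutions can be charged by Harrison-type transformations \cite{Ch}, but the results obey Weyl's quadratic relation between $g_{00}$ and the electric potential (see \cite{Gu}). It is also known that the configuration space of the spherical electrovacuum is flat in a suitable gauge \cite{Flat}, and that a Newtonian charged two-fluid star with unit polytropic indices obeys linear equations \cite{KNY}. We know of no earlier general solution for a relativistic charged fluid of fixed equation of state outside the Weyl class.

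Such a solution is given in this article. The single oscillator with tuned profiles of \cite{BV} is replaced by a linear system of three oscillators, which holds for \emph{every} ball made of the given matter and involves no quadrature (Section~6). The family of laws is large enough to match any equation of state to second order at any one state, and its splines approximate any equation of state on any compact set of states (Section~7). Physical acceptability and radial stability are proved for an explicit subfamily (Sections~8 and~9).

The model is static and spherical. The matter is cold and in chemical equilibrium. The speed of light and Newton's constant are set to one.

\section{Basic mathematical expressions}

In Bondi's radiation coordinates the metric is $F\,dt^2+2L\,dt\,dr-r^2d\Omega^2$. We take as radial variable the affine parameter $\ell$ of radial light rays, $d\ell=L\,dr$, so that
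\begin{equation}
ds^2=F(\ell)\,dt^2+2\,dt\,d\ell-r(\ell)^2\,(d\vartheta^2+\sin^2\vartheta\,d\varphi^2).
\label{metric}
\end{equation}
A prime denotes $d/d\ell$. We put
\begin{equation}
\varepsilon=F/L^2=Fr'^2,\qquad A=r^2F .
\end{equation}
With the time $\tau=t+\int d\ell/F$ the metric becomes $F\,d\tau^2-dr^2/\varepsilon-r^2d\Omega^2$. The standard expressions for this metric (Eqs.~(2)--(4) of \cite{Iv}) give the Einstein tensor in the static orthonormal frame:
\begin{equation}
G_{00}+G_{11}=-\frac{2Fr''}{r},\qquad
G_{11}=\frac{Fr'^2+rr'F'-1}{r^2},\qquad
G_{22}=\frac{F''}{2}+\frac{r'F'+Fr''}{r}.
\end{equation}
The sign is such that $G_{00}$ is $8\pi$ times the total energy density. The last two expressions imply
\begin{equation}
A''=2+2r^2(G_{11}+G_{22}).
\end{equation}

\section{Einstein--Maxwell equations for a charged fluid in equilibrium}

Let $\mu$, $p$ and $\rho$ be the energy density, pressure and proper charge density of the fluid. Let $\phi\,dt$ be the electromagnetic potential and $q$ the enclosed charge. Maxwell's equations are
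\begin{equation}
q=-r^2\phi',\qquad q'=4\pi r^2\rho/\sqrt F .
\label{max}
\end{equation}
The field contributes $\phi'^2$, $-\phi'^2$ and $\phi'^2$ to $G_{00}$, $G_{11}$ and $G_{22}$. Einstein's equations are therefore
\begin{gather}
Fr''=-4\pi(\mu+p)\,r,\label{E1}\\
Fr'^2+rr'F'+r^2\phi'^2=1+8\pi pr^2,\label{E2}\\
A''=2+32\pi pr^2.\label{E3}
\end{gather}

The fluid carries two conserved quantities, particle number and charge, with densities $n$ and $\rho$ and chemical potentials $h>0$ and $\chi$. A constant unit of energy is absorbed in $n$, so that $h$ is dimensionless. An \emph{equation of state} is a function $p(h,\chi)$. It determines
\begin{equation}
n=p_h,\qquad \rho=p_\chi,\qquad \mu+p=hn+\chi\rho .
\label{thermo}
\end{equation}
One species with a fixed charge $\alpha$ per particle is the special case $p=p(h+\alpha\chi)$.

In equilibrium the Klein potentials $h\sqrt F$ and $\chi\sqrt F+\phi$ are constant \cite{Kl}. Rescaling $t$ and $\ell$ inversely and adding a constant to $\phi$, we may take
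\begin{equation}
h=1/\sqrt F,\qquad \chi=-\phi/\sqrt F .
\label{klein}
\end{equation}
Euler's equation $p'=-(\mu+p)F'/(2F)-\rho\phi'/\sqrt F$ then holds identically, and (\ref{max})--(\ref{klein}) form a closed system with no free function.

This closure does not exclude the usual models. Suppose that in some solution $F'>0$ away from the centre, and that $\phi$, $p$, $\rho$ are smooth functions $\phi_0$, $p_0$, $\rho_0$ of $F$. By Euler's equation that solution satisfies (\ref{thermo}) and (\ref{klein}) for the law
$p=p_0(h^{-2})+\rho_0(h^{-2})\,[\chi+h\,\phi_0(h^{-2})]$.

Let $\mathsf H$ be the Hessian of $p(h,\chi)$ and $\mathbf n=(n,\rho)^T$. In a sound wave the charge per particle is frozen, so $d\mathbf n=\mathbf n\,d\ln n$. Hence $d\mu=(\mu+p)\,d\ln n$ and $dp=\mathbf n^T\mathsf H^{-1}\mathbf n\;d\ln n$, and the squared speed of sound is
\begin{equation}
c_s^2=\frac{\mathbf n^T\mathsf H^{-1}\mathbf n}{\mu+p}.
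\label{cs}
\end{equation}
We call a state \emph{admissible} if $\mu+p>0$, $\mathsf H$ is positive definite (thermodynamic stability) and $c_s^2\le1$ (causality). It is \emph{strictly admissible} if also $c_s^2<1$.

\section{Transformation of the field equations}

We describe the state of matter by
\begin{equation}
y=\frac{1-\chi^2}{h^2}=F-\phi^2,\qquad z=\frac{\chi}{h}=-\phi,\qquad 8\pi p=\Pi(y,z).
\end{equation}
The map $(h,\chi)\mapsto(y,z)$ is a diffeomorphism of the half-plane $h>0$ onto the region $F=y+z^2>0$. From (\ref{thermo}),
\begin{equation}
8\pi(\mu+p)=-2F\,\Pi_y,\qquad 8\pi\rho=\sqrt F\,(\Pi_z-2z\Pi_y).
\label{fluid}
\end{equation}
The new unknown is the vector $\bX=(X,Y,Z)=(r,\;ry,\;rz)$. In terms of it
\begin{equation}
r=X,\qquad A=XY+Z^2,\qquad F=\frac{A}{X^2},\qquad \phi=-\frac ZX,\qquad q=XZ'-ZX' .
\label{back}
\end{equation}

Equation (\ref{E1}) becomes $X''=X\Pi_y$. Equation (\ref{max}) becomes
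$XZ''-ZX''=\frac12X^2(\Pi_z-2z\Pi_y)$, and so $Z''=\frac12X\Pi_z$. The left side of (\ref{E2}) equals $X'Y'+Z'^2$, so this equation reads
\begin{equation}
X'Y'+Z'^2=1+X^2\Pi .
\label{energy}
\end{equation}
Using these three equations we find
\[
A''=2(X'Y'+Z'^2)+XY''+YX''+2ZZ''=2+XY''+X^2(2\Pi+y\Pi_y+z\Pi_z).
\]
Comparison with (\ref{E3}), that is with $A''=2+4X^2\Pi$, gives $Y''$. Each step is reversible where $X>0$ and $F>0$. The Einstein--Maxwell equations are thus equivalent to (\ref{energy}) and
\begin{equation}
X''=X\Pi_y,\qquad Y''=X(2\Pi-y\Pi_y-z\Pi_z),\qquad Z''=\tfrac12X\Pi_z .
\label{sys}
\end{equation}

With $V=\frac12X^2\,\Pi(Y/X,Z/X)$, system (\ref{sys}) is $X''=2V_Y$, $Y''=2V_X$, $Z''=V_Z$. It describes a particle in the flat space with metric $dX\,dY+dZ^2$, moving in a potential that is homogeneous of degree two. The quantity $X'Y'+Z'^2-2V$ is conserved, so (\ref{energy}) need only be imposed at one point.

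\section{Boundary conditions}

At a regular centre, $\ell=0$, we have $r=0$ and $\varepsilon=1$, while $F>0$ and $\phi$ are finite together with their derivatives. If $(h_c,\chi_c)$ is the central state, this gives
\begin{equation}
\bX(0)=0,\qquad \bX'(0)=h_c\,(1,y_c,z_c)=\Bigl(h_c,\ \frac{1-\chi_c^2}{h_c},\ \chi_c\Bigr).
\label{centre}
\end{equation}
These data satisfy (\ref{energy}). While $p\ge0$, equation (\ref{E3}) gives $A\ge\ell^2$, so $F$ cannot vanish inside the fluid.

We call a solution with a regular centre a \emph{ball} if $p>0$ on an interval $[0,\ell_s)$, $p(\ell_s)=0$, $r>0$ on $(0,\ell_s]$ and $r'(\ell_s)>0$. Outside it $\Pi\equiv0$, and we continue $\bX$ along its tangent line. Then $F$, $r$ and $\phi$ are continuously differentiable across the surface, and (\ref{energy}) still holds.

In the exterior $r'$ and $q=Q$ are constant and $A''=2$. Hence $Ar'^2$ is a monic quadratic polynomial in $r$, and (\ref{E2}) fixes its constant term:
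\begin{equation}
Ar'^2=r^2\varepsilon=r^2-2Mr+Q^2 .
\label{RN}
\end{equation}
This is the Reissner--Nordstr\"om field, with $F=\varepsilon/r'^2$. Differentiating (\ref{RN}) gives $M=r-\frac12r'A'$. Differentiating $\varepsilon$ gives $M=\frac12r^2r'F'+Q^2/r$, where $F'=y'+2zz'$ and $r^2z'=Q$. So the radius, charge and mass are the following surface values:
\begin{equation}
R=X,\qquad Q=XZ'-ZX',\qquad M=X-\tfrac12X'A'=\tfrac12R^2r'y'+Z'Q .
\label{RQM}
\end{equation}
Equation (\ref{RN}) also gives $M^2-Q^2=r'^2(\frac14A'^2-A)$. By (\ref{E3}), $(\frac14A'^2-A)'=16\pi pr^2A'$, and $A'>0$. Every ball therefore satisfies
\begin{equation}
M^2-Q^2=16\pi\,r'(\ell_s)^2\int_0^{\ell_s}p\,r^2A'\,d\ell>0 .
\label{MQ}
\end{equation}

\section{Solution of the Einstein--Maxwell equations}

System (\ref{sys}) is linear exactly when $V$ is a quadratic form, that is, when $\Pi$ is a polynomial of degree at most two in $y$ and $z$. In the physical variables this is the equation of state
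\begin{equation}
8\pi p=c_0+c_1\frac{1-\chi^2}{h^2}+c_2\frac{\chi}{h}+c_3\frac{(1-\chi^2)^2}{h^4}
+c_4\frac{\chi(1-\chi^2)}{h^3}+c_5\frac{\chi^2}{h^2},
\label{eos}
\end{equation}
with six arbitrary constants. Substitution into (\ref{sys}) gives a system of spatial oscillators with constant coefficients,
\begin{equation}
\bX''+K\bX=0,\qquad
K=-\begin{pmatrix}c_1&2c_3&c_4\\ 2c_0&c_1&c_2\\ c_2/2&c_4/2&c_5\end{pmatrix}.
\label{osc}
\end{equation}
Let $\Omega_1^2,\Omega_2^2,\Omega_3^2$ be the eigenvalues of $K$, which may be negative or complex. When they are distinct, put
\begin{equation}
S(\ell)=\sum_{m\ge0}\frac{(-K)^m\ell^{2m+1}}{(2m+1)!}
=\sum_{i=1}^3\frac{\sin\Omega_i\ell}{\Omega_i}\prod_{j\ne i}\frac{K-\Omega_j^2}{\Omega_i^2-\Omega_j^2}.
\end{equation}
For zero or repeated eigenvalues the limit of the right side is taken, which introduces only polynomial factors in $\ell$. The general solution of (\ref{osc}) is
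\begin{equation}
\bX(\ell)=S'(\ell-\ell_0)\,\bX(\ell_0)+S(\ell-\ell_0)\,\bX'(\ell_0).
\label{gen}
\end{equation}
With the central data (\ref{centre}) it becomes
\begin{equation}
\bX(\ell)=S(\ell)\,\Bigl(h_c,\ \frac{1-\chi_c^2}{h_c},\ \chi_c\Bigr)^{T}.
\label{reg}
\end{equation}
This is an odd entire function of $\ell$. Near the centre $F$, $\varepsilon$ and $\phi$ are therefore analytic functions of $r^2$, and $\varepsilon(0)=1$. We have obtained the main result.

\medskip
\emph{For every equation of state (\ref{eos}), all static spherical equilibrium solutions of the Einstein--Maxwell equations are given by (\ref{gen}), subject to (\ref{energy}). Those with a regular centre are (\ref{reg}), one for each central state $(h_c,\chi_c)$. The metric, the field and the fluid variables follow algebraically from (\ref{fluid}) and (\ref{back}). The mass, charge and radius of a ball follow from (\ref{RQM}).}
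\medskip

A quadratic polynomial can have any value, gradient and Hessian at a given point. So the pressure, the two densities and the three entries of $\mathsf H$ may be prescribed arbitrarily at any one state, and exactly one law (\ref{eos}) has these values.

As an example take $c_2=c_4=0$, in the form
\begin{equation}
\Pi=\tfrac14\bigl[k_1^2(1-y)^2-k_2^2(1+y)^2\bigr]+k_3^2z^2 .
\label{three}
\end{equation}
Put $T=\frac12(X+Y)$ and $\psi=\frac12(X-Y)$. Then $2V=k_1^2\psi^2-k_2^2T^2+k_3^2Z^2$, and the oscillators decouple:
\begin{equation}
\psi=\psi_0\frac{\sin k_1\ell}{k_1},\qquad T=T_0\frac{\sin k_2\ell}{k_2},\qquad Z=\chi_c\frac{\sinh k_3\ell}{k_3},
\label{sol}
\end{equation}
where $\psi_0=\frac12h_c(1-y_c)$ and $T_0=\frac12h_c(1+y_c)$. The metric and the potential are
\begin{equation}
r=T+\psi,\qquad F=\frac{T^2-\psi^2+Z^2}{(T+\psi)^2},\qquad \phi=-\frac{Z}{T+\psi}.
\end{equation}
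The constant $k_3$ acts as an inverse screening length for the charge. For $\chi_c=0$ we recover Rosquist's solution \cite{Ro1}.

Weyl's relation $F=\phi^2+a\phi+b$ is the linear relation $Y=bX-aZ$. If $k_1^2$, $k_2^2$, $-k_3^2$ are distinct and $\psi_0T_0\chi_c\ne0$, the three functions (\ref{sol}) are linearly independent. These solutions are therefore outside the Weyl class and are not Harrison transforms of neutral ones.

\section{Solution for an arbitrary equation of state}

Now let $p(h,\chi)$ be any function of class $C^3$ near a compact set $\Sigma$ of states. We multiply $\Pi$ by a cutoff equal to one near $\Sigma$, so that it is a $C^3$ function of compact support in the plane $\mathbf x=(y,z)$. We shall replace it by a function that has the form (\ref{eos}) on each cell of a mesh. Layered exact models with piecewise constant density are known for neutral stars \cite{Stair}. Here the densities stay continuous and the speed of sound is approximated as well.

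Let $B$ be the centred Zwart--Powell box spline \cite{Box}. It is of class $C^1$, has compact support, and is piecewise quadratic with breaks on finitely many straight lines. Its Fourier transform is
\[
\widehat B(\mathbf k)=\prod_{\mathbf e}\frac{\sin(\mathbf e\cdot\mathbf k/2)}{\mathbf e\cdot\mathbf k/2},\qquad
\mathbf e\in\{(1,0),(0,1),(1,1),(1,-1)\}.
\]
Near the origin $\widehat B=1-|\mathbf k|^2/8+O(|\mathbf k|^4)$. At every other point of $2\pi\mathbb Z^2$ at least three factors vanish. Poisson's formula therefore gives $\sum_{\mathbf j}P(\mathbf j)B(\mathbf x-\mathbf j)=P(\mathbf x)+\frac18\Delta P$ for each quadratic polynomial $P$. For small $\delta>0$ we define
\begin{equation}
8\pi p_\delta=\Pi_\delta(\mathbf x)=\sum_{\mathbf j\in\mathbb Z^2}\Pi(\delta\mathbf j)\,B(\mathbf x/\delta-\mathbf j).
\label{spline}
\end{equation}

Let $P$ be the second-order Taylor polynomial of $\Pi$ at a point $\mathbf x$. A bounded number of nodes contribute to (\ref{spline}) near $\mathbf x$, and $\Pi-P=O(\delta^3)$ at each of them. Hence the derivatives of order $m\le2$ of $\Pi_\delta-P-\frac18\delta^2\Delta P$ at $\mathbf x$ are $O(\delta^{3-m})$. Uniformly in the plane, then,
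\begin{equation}
|\Pi_\delta-\Pi|+|\nabla(\Pi_\delta-\Pi)|=O(\delta^2),\qquad |\nabla^2(\Pi_\delta-\Pi)|=O(\delta),
\label{err}
\end{equation}
where second derivatives are taken cell by cell. Strict admissibility is an open condition on $p$ and its first two derivatives. If it holds for $p$ on $\Sigma$, it therefore holds for $p_\delta$ on $\Sigma$ when $\delta$ is small.

Write (\ref{sys}) as $\bX''=f(\bX)$ for $\Pi$ and as $\bX''=f_\delta(\bX)$ for $\Pi_\delta$, with $f=f_\delta=0$ for $X\le0$. Both fields are continuous and homogeneous of degree one, with bounded derivatives. They are thus globally Lipschitz, and the data (\ref{centre}) determine unique solutions. The break lines of $\Pi_\delta$ define finitely many planes through the origin. Together with $X=0$ these planes cut $\mathbb R^3$ into finitely many closed convex cones $C_i$, on each of which $f_\delta(\bX)=-K_i\bX$ with $K_i$ as in (\ref{osc}).

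We must exclude infinitely many changes of cone. This property of conewise linear systems is known \cite{CPS}, and the proof is short. Fix $\ell_0$ and let $s=\ell-\ell_0\downarrow0$. Suppose that $\bX=P_m(s)+o(s^m)$ with a polynomial $P_m$ of degree at most $m$. This is true for $m=1$. A polynomial curve stays in one cone $C_{i(m)}$ for small $s>0$, so the Lipschitz bound gives
\[
\bX''=-K_{i(m)}P_m(s)+o(s^m).
\]
Two integrations give an expansion of order $m+2$. By induction $\bX$ has a full asymptotic power series.

Choose an index $i$ that equals $i(m)$ for infinitely many $m$. The series solves $\bX''=-K_i\bX$ formally, so it is the Taylor series of an analytic solution $\widetilde\bX$ of that system. The cone $C_i$ is defined by finitely many linear inequalities $\lambda\ge0$, and it contains $P_m(s)$ for small $s$ and arbitrarily large $m$. Hence each $\lambda(\widetilde\bX)$ either vanishes identically or has a positive leading coefficient. So $\widetilde\bX$ stays in $C_i$ for small $s>0$, and $\bX=\widetilde\bX$ there by uniqueness. The same argument applies to the left of $\ell_0$. By compactness every bounded interval splits into finitely many pieces, on each of which $\bX$ has the form (\ref{gen}).

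It remains to compare the two laws. Take a ball of the law $p$ whose states lie in the interior of $\Sigma$ and for which $p'(\ell_s)<0$. Let $\bX_\delta$ be the solution for $p_\delta$ with the same central state. By (\ref{err}), $|f_\delta-f|\le C\delta^2|\bX|$. Gronwall's inequality then gives, on an interval extending slightly beyond $\ell_s$,
\[
|\bX_\delta'-\bX'|\le C\delta^2,\qquad |\bX_\delta-\bX|\le C\delta^2\ell .
\]
On this interval $X\ge c\ell$ with $c>0$. So $y$ and $z$ change by $O(\delta^2)$, and so do $F$, $\phi$, $p$, $\mu$ and $\rho$. Since the first zero of the pressure is simple, it moves by $O(\delta^2)$. By (\ref{RQM}) the same holds for $R$, $Q$ and $M$. We have proved the following.

\medskip
\emph{On any compact set of states, every $C^3$ equation of state is approximated, as in (\ref{err}), by laws $p_\delta$ all of whose balls consist of finitely many elementary layers (\ref{gen}). For small $\delta$ strict admissibility is preserved. Each ball of the original law with states interior to that set and $p'(\ell_s)<0$ is reproduced, together with its mass, charge and radius, with error $O(\delta^2)$.}

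\section{Causal ball model}

We return to a single layer and take (\ref{three}) with $k_3=0$ and $0\le k_2<(3-2\sqrt2)k_1$. Put
\[
\kappa=\frac{k_1^2-k_2^2}{2},\qquad y_*=\frac{k_1^2+k_2^2}{k_1^2-k_2^2},\qquad
y_s=\frac{k_1-k_2}{k_1+k_2},\qquad u=y_*-y .
\]
The matter occupies $y<y_s$, where $p>0$ and $u>0$. Here $\Pi_y=-\kappa u$, and direct differentiation gives
\begin{gather}
8\pi(\mu+p)=2\kappa Fu,\qquad 8\pi\,\mathbf n=2\kappa u\sqrt F\,(y,z)^T,\label{mat}\\
8\pi\mathsf H=2\kappa F\begin{pmatrix}y(2y-3u)&2z(y-u)\\ 2z(y-u)&2z^2+u\end{pmatrix}.\notag
\end{gather}
The last matrix has determinant $uD$, where $D=uy+2F(y-2u)$. From (\ref{cs}),
\begin{equation}
c_s^2=\frac{uy}{uy+2F(y-2u)} .
\label{cs2}
\end{equation}
A state is thus admissible exactly when $y\ge2u$, that is $y\ge\frac23y_*$, whatever its charge. The bound on $k_2$ says that $\frac23y_*<y_s$. For neutral matter this agrees with the causal limit in \cite{Ro2}.

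Take any admissible central state, $\frac23y_*\le y_c<y_s$. Then $|\chi_c|<1$, $Z=\chi_c\ell$, and the ratio $\beta=\psi_0/T_0$ satisfies $k_2/k_1<\beta\le\frac15$. Since
\[
r^2\Pi=\psi_0^2\sin^2k_1\ell-T_0^2\sin^2k_2\ell ,
\]
the surface $\ell_s$ is the first positive root of $\beta\sin k_1\ell=\sin k_2\ell$. This root exists and $\ell_s\le\pi/k_1$. On $[0,\ell_s]$ we have $k_2\ell<\pi/2$ and $\sin k_2\ell\le\frac15$, so
\begin{equation}
r'=T_0(\cos k_2\ell+\beta\cos k_1\ell)>\tfrac34T_0,\qquad Y'\le\tfrac65T_0 .
\label{bounds}
\end{equation}
The solution is therefore a ball. From (\ref{sys}),
\begin{equation}
(r^2y')'=XY''-YX''=2r^2(\Pi+\kappa yu).
\label{J}
\end{equation}
Hence $y'>0$ on $(0,\ell_s]$. All interior states are then admissible, and $8\pi p'=-\kappa uy'<0$ for $0<\ell<\ell_s$. By (\ref{mat}), $\rho$ has the sign of $\chi_c$.

To control the density we use $\Lambda(x)=(1-x\cot x)/x^2=\sum_{m\ge1}2/(m^2\pi^2-x^2)$, which is positive and increasing on $[0,\pi)$. Since $XY=T^2-\psi^2$,
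\[
\ell\,(XY/\ell^2)'=2\bigl[\psi_0^2\sin^2k_1\ell\;\Lambda(k_1\ell)-T_0^2\sin^2k_2\ell\;\Lambda(k_2\ell)\bigr]\ge0 .
\]
So $F/y=1+\chi_c^2\ell^2/(XY)$ does not increase, that is
\begin{equation}
F'/F\le y'/y .
\label{Fy}
\end{equation}
Using also $F\ge y\ge2u$, we get
\[
8\pi(\mu-p)'=2\kappa(uF'-Fy'+uy')\le2\kappa y'\bigl[F(u/y-1)+u\bigr]\le-2\kappa y'(y-2u)\le0 .
\]
Thus $\mu'\le p'<0$. At the surface $\mu\ge0=p$, so $\mu\ge p$ throughout.

Because $r''<0$, we have $R-\ell_sr'>0$. Formulas (\ref{RQM}) become
\[
Q=\chi_c(R-\ell_sr'),\qquad M=\tfrac12R^2r'y'+\chi_cQ>0,
\]
and $|Q|<M$ by (\ref{MQ}). At fixed $y_c$ the root $\ell_s$ is fixed, while $X$ and $Y$ are proportional to $h_c=\sqrt{(1-\chi_c^2)/y_c}$. Hence $Q/M=\chi_c/[\chi_c^2+b(1-\chi_c^2)]$ with a constant $b>0$, and this ratio takes every value in $(-1,1)$.

For $k_2>0$ the ball has nonzero surface density, and it is outside the Weyl class whenever it is charged. For $k_2=0$ it is a charged Buchdahl gas sphere of Weyl type, with
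\[
R=\frac{\pi T_0}{k_1},\qquad Q=\frac{\pi\chi_c\psi_0}{k_1},\qquad M=\frac{\pi\psi_0}{k_1}\,(\chi_c^2+h_cy_cT_0).
\]

\section{Radial stability of the model}

Adiabatic radial pulsations of a charged fluid obey Glazer's extension of Chandrasekhar's equation \cite{Gl}. We use it in the form of Eqs.~(11), (12) of \cite{AM}, with adiabatic index $\gamma=(\mu+p)c_s^2/p$. Let the displacement be $\Delta r=r^{-2}\sqrt F\,\zeta(\ell)\,e^{i\omega\tau}$, and put $w=F/(rr')^2$. Eliminating the pressure perturbation and passing to the variable $\ell$ gives
\begin{equation}
-(w\gamma p\,\zeta')'=w\left[\frac{\mu+p}{F}\Bigl(\frac{\omega^2}{F}+\frac{F'^2}{4F}-\phi'^2-8\pi p\Bigr)-\frac{4p'r'}{r}\right]\zeta .
\label{puls}
\end{equation}
The function $\zeta/r^3$ is bounded, and $\gamma p\,\zeta'=0$ at the surface. We multiply (\ref{puls}) by $8\pi\zeta/\kappa$ and integrate. With $\sigma=y'r'/r$ the result is
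\begin{equation}
\omega^2\int_0^{\ell_s}\frac{2wu}{F}\,\zeta^2d\ell=\int_0^{\ell_s}w\,(\Gamma\zeta'^2-\mathcal V\zeta^2)\,d\ell ,
\label{ray}
\end{equation}
where
\[
\Gamma=2Fu\,c_s^2,\qquad \mathcal V=2u\Bigl(\frac{F'^2}{4F}-z'^2-\Pi\Bigr)+4u\sigma .
\]
Three estimates are needed.

First, (\ref{cs2}) and $F\ge y$ give
\[
\Gamma\ge\Gamma_0=\frac{2yu^2}{2y-3u}.
\]

Second, the Cauchy--Schwarz inequality gives $F'^2/4=(y'/2+zz')^2\le F\,[y'^2/(4y)+z'^2]$. By (\ref{bounds}) and $y\ge\frac23$,
\[
\frac{y'^2}{2y}=\frac{\sigma}{2}\Bigl(\frac{Y'}{yr'}-1\Bigr)\le\sigma .
\]
Since $\Pi\ge0$, it follows that
\begin{equation}
\mathcal V\le5u\sigma .
\label{V}
\end{equation}

Third, (\ref{J}) and $r''=r\Pi_y$ give $[r^3(\sigma-\Pi)]'=r^2r'(2\kappa yu-\Pi)$. The last factor decreases outwards, because its derivative in $y$ is $\kappa(3u-2y)<0$. Integration gives $\sigma-\Pi\ge\frac13(2\kappa yu-\Pi)$, and therefore
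\begin{equation}
\sigma\ge\tfrac23\kappa yu .
\label{sig}
\end{equation}

Now put $U=F\Gamma_0/r'$, so that $w\Gamma_0(r^3)'=3U$. We have $y'=\sigma r/r'$ and $-r''/r'=\kappa ur/r'$. Using (\ref{Fy}) and (\ref{sig}),
\[
\frac{U'}{U}\le\frac{r\sigma}{r'}\Bigl(\frac2y-\frac2u-\frac{5}{2y-3u}+\frac{3}{2y}\Bigr)
\le\frac{r\sigma}{r'}\Bigl(\frac1y-\frac2u\Bigr).
\]
Consequently
\[
3U'\le-6u\sigma\,\frac{2y-u}{2y-3u}\,wr^3\le-6u\sigma\,wr^3 .
\]
For $\zeta=r^3g$ we have the identity
\[
w\Gamma_0\zeta'^2=w\Gamma_0r^6g'^2+(3Ur^3g^2)'-3U'r^3g^2 .
\]
The quantity $Ur^3g^2$ vanishes at the centre and is nonnegative at the surface. Hence
\[
\int_0^{\ell_s}w\Gamma\zeta'^2d\ell\ge6\int_0^{\ell_s}wu\sigma\,\zeta^2d\ell .
\]
Together with (\ref{ray}) and (\ref{V}) this gives
\begin{equation}
\omega^2\ge\tfrac12\inf_{0<\ell\le\ell_s}F\sigma>0 .
\end{equation}
The infimum is positive by (\ref{sig}) near the centre and by $y'>0$ elsewhere. The results of the last two sections can be stated together.

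\medskip
\emph{For the law (\ref{three}) with $k_3=0$ and $0\le k_2<(3-2\sqrt2)k_1$, every admissible central state gives a ball of finite radius. Its interior is everywhere thermodynamically stable and causal, its charge density has one sign, and $\mu\ge p>0$, $\mu'\le p'<0$ for $0<\ell<\ell_s$. It is linearly stable against adiabatic radial pulsations. For each such law the ratio $Q/M$ takes every value in $(-1,1)$.}
\medskip

To summarize, the static Einstein--Maxwell equations of a fluid in chemical equilibrium have been reduced to particle motion in a flat three-dimensional space. For the laws (\ref{eos}) this motion is linear, which gives all charged balls of a fixed substance in elementary functions, in place of the tuned profiles of \cite{BV}. Splines of these laws approximate every smooth equation of state. The positions of the surface and of the layer boundaries are in general roots of elementary transcendental equations. Stability has been proved only for the subfamily of Section~8 and only for radial perturbations.

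\end{document}
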